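\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal C}
\newcommand{\kk}{\Bbbk}
\newcommand{\unu}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\title[Subalgebras of \'etale algebras]{Subalgebras of \'etale algebras in braided tensor categories: the optimal growth bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

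\begin{document}

\begin{abstract}
Davydov, Nikshych and Ostrik asked whether subalgebras of \'etale algebras in braided fusion categories are \'etale. We study this question in an arbitrary braided tensor category over an arbitrary field. We show that if an \'etale algebra has a non-\'etale subalgebra, then its tensor powers grow at least as fast as the ordered Bell numbers. The answer is therefore positive in every braided tensor category of moderate growth, in particular in every finite one, in any characteristic. Our bounds are attained for every tensor power. In the semisimple case, over an algebraically closed field, the Delannoy category is the only extremal example.
\end{abstract}

\maketitle

\section{Introduction}

The question whether every subalgebra of an \'etale (that is, commutative and separable) algebra in a braided fusion category is \'etale goes back to \cite[Rem.~3.4]{DNO}. Burciu \cite[Theorem 1.2]{Bu} proved that this is so when the category is pseudo-unitary and non-degenerate.

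Coulembier, Stroi\'nski and Zorman \cite{CSZ} later showed that an algebra in a finite tensor category is exact if and only if it has no non-zero nilpotent ideals. It follows that, in a braided finite tensor category, subalgebras of commutative exact algebras are exact. As Ostrik and Utiralova observed \cite[Proposition 5.6]{OU}, this settles the question for all braided fusion categories in characteristic zero. The lattices of such subalgebras are studied in \cite{SY}. In general, however, exactness is weaker than separability, and these results concern finite categories only.

Harman and Snowden \cite{HS2} asked the same question for symmetric tensor categories that need not be finite. There the answer is negative: Etingof and Snowden \cite[Example 3.4]{ES} found a counterexample in the Delannoy category of \cite{HSS1}. They also proved that, in a semisimple symmetric tensor category, every simple subalgebra of an \'etale algebra is \'etale \cite[\S 2.4]{ES}.

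In this paper we determine exactly how large a counterexample has to be, with no assumption of finiteness, semisimplicity or symmetry. A simple \'etale algebra $A$ is a simple left module over itself. For $n\geq 1$ we put
$$
m_n(A):=\text{the multiplicity of $A$ as a composition factor of the left $A$-module } A^{\ot n},
$$
where $A$ acts on the first factor. This number is at most the multiplicity $[A^{\ot n}:\unu]$ of the unit object. If the category is semisimple and the field is algebraically closed, then $m_n(A)=\dim\Hom(\unu,A^{\ot n})$. Let $f_n$ be the $n$th \emph{ordered Bell number}, the number of weak orderings of an $n$-element set. Thus
$$
f_0,f_1,f_2,\ldots=1,1,3,13,75,541,\dots,\qquad \sum_{n\ge 0}f_n\frac{x^n}{n!}=\frac1{2-e^x},\qquad f_n\geq n!.
$$

\begin{thm}\label{main1}
Let $A$ be a simple \'etale algebra in a braided tensor category $\cc$.
\begin{enumerate}
\item If $A$ has a subalgebra that is not \'etale, then $m_n(A)\geq 2f_{n-1}$ for all $n\geq 2$.
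\item If $A$ has a subalgebra that is not simple, then $m_n(A)\geq f_n$ for all $n\geq1$. When $\cc$ is semisimple, every non-\'etale subalgebra of $A$ is non-simple, so this bound applies.
\end{enumerate}
Both bounds are optimal. Equality holds for all $n$ in {\rm(1)} for an algebra in the circular Delannoy category, and in {\rm(2)} for an algebra in the Delannoy category, which is semisimple.
\end{thm}

A tensor category has \emph{moderate growth} if, for each object $X$, the length of $X^{\ot n}$ is bounded by an exponential function of $n$. From Theorem \ref{main1} we deduce the following answer to the question.

\begin{thm}\label{main2}
Let $A$ be an \'etale algebra in a braided tensor category $\cc$. Suppose that for a single $n\geq2$ one has $[A^{\ot n}:\unu]<2f_{n-1}$, or that $\cc$ is semisimple and $[A^{\ot n}:\unu]<f_n$. Then every subalgebra of $A$ is \'etale.

In particular, the conclusion holds for every \'etale algebra in a braided tensor category of moderate growth, and hence in a braided finite tensor category, over any field.
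\end{thm}

Concerning the case of equality we prove the following. A different characterization of the Delannoy category, by Adams operations, was given in \cite{SS}.

\begin{thm}\label{main3}
Let $A$ be a simple \'etale algebra in a braided tensor category $\cc$, and suppose that $A$ has a non-\'etale subalgebra.
\begin{enumerate}
\item If $m_n(A)=2f_{n-1}$ for some $n\geq4$, or if $A$ has a non-simple subalgebra and $m_n(A)=f_n$ for some $n\geq 4$, then the double braiding on $A\ot A$ is the identity.
\item Let $\cc$ be semisimple and the field algebraically closed. If $\dim\Hom(\unu,A^{\ot4})=75$, then there is a braided tensor functor from the Delannoy category to $\cc$ that sends the algebra of Schwartz functions on $\RR$ to $A$. If $\dim\Hom(\unu,A^{\ot n})=f_n$ for all $n$, this functor is an equivalence onto the tensor subcategory generated by $A$.
\end{enumerate}
\end{thm}

The idea of the proof is as follows. Think of $A$ as an algebra of functions, and of $B\subsetneq A$ as a subalgebra that separates points. Functions in $B$ take arbitrary values at finitely many points, and so do functions in the orthogonal complement of $B$. Hence the part of $A^{\ot j}\ot A$ supported on the diagonals $y=x_i$ occurs twice among the composition factors. The resulting inequality is the recursion for the ordered Bell numbers. Factorial growth also appears as the obstruction to a structural property of braided categories in \cite{EP}, where the argument is a different one.

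The paper is organized as follows. Section \ref{prelim} collects the facts on separable algebras that we need. In Section \ref{closure} we reduce the problem to dense subalgebras. Section \ref{lattices} contains the interpolation argument just sketched. The three theorems are proved in Section \ref{proofs}, and the extremal examples are treated in Subsection \ref{examples}.

The base field $\kk$ is arbitrary unless stated otherwise. For tensor categories we use the notation of \cite{EGNO}.

\section{Preliminaries}\label{prelim}

A \emph{tensor category} is a $\kk$-linear abelian rigid monoidal category with bilinear tensor product, objects of finite length, finite-dimensional morphism spaces and $\End(\unu)=\kk$. Its tensor product is exact and $\unu$ is simple. Throughout, $\cc$ is a braided tensor category with braiding $c_{X,Y}\colon X\ot Y\to Y\ot X$, so its Grothendieck ring $\Gr(\cc)$ is commutative. We suppress associativity constraints and write $1$ for identity morphisms.

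The multiplication and unit of an algebra are denoted by $\mu$ and $u$, and subalgebras contain the unit. Left and right actions are denoted by $\lambda$ and $\rho$. For subobjects $U,V$ we write $UV$ for the image of $U\ot V$ under a multiplication or an action. An algebra $A$ is \emph{commutative} if $\mu c=\mu$, where $c:=c_{A,A}$. In that case also $\mu c^{-1}=\mu$, and one-sided ideals are two-sided. An algebra is \emph{simple} if it has exactly two ideals.

\subsection{Separable algebras}
An algebra $R$ is \emph{separable} if there is a morphism $e\colon\unu\to R\ot R$, called a \emph{separability element}, such that
\begin{equation}\label{sep}
\mu e=u,\qquad (\mu\ot1)(1\ot e)=(1\ot\mu)(e\ot1).
\end{equation}
Every right $R$-module $M$ is then a direct summand of the free module $M\ot R$, and similarly for left modules. The next two lemmas are standard. We include proofs because we need them in this generality.

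\begin{lem}\label{split}
Let $K$ be an ideal of a separable algebra $R$. Then the left and right annihilators of $K$ coincide with one ideal $K'$, and $R=K\oplus K'$.
\end{lem}

\begin{proof}
Let $K_l$ and $K_r$ be the largest subobjects of $R$ with $K_lK=0=KK_r$. They are ideals. Let $U\subseteq R$ be the image of the morphism $(R/K)^*\to R$ corresponding to $\unu\xrightarrow{e}R\ot R\to (R/K)\ot R$. Restricting the second equality of \eqref{sep} to $K$ and projecting to $(R/K)\ot R$ gives $UK=0$. Since $e$ factors through $K\ot R+R\ot U$, the unit $\mu e$ factors through $K+K_l$. Thus $R=K+K_l$, and in the same way $R=K+K_r$. It follows that $K_l=K_l(K+K_r)=K_lK_r=(K+K_l)K_r=K_r$. Finally, $K\cap K_l=(K\cap K_l)(K+K_r)=0$.
\end{proof}

Hence an \'etale algebra is a finite product of simple \'etale algebras. An \'etale subalgebra of a simple \'etale algebra $A$ is simple, because a non-trivial idempotent in $\Hom(\unu,A)$ would decompose $A$.

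\begin{lem}\label{frob}
If $A$ is a simple \'etale algebra, then $\hat e:=(\ev_A\ot1)(1\ot e)\colon A^*\to A$ is an isomorphism of right $A$-modules.
\end{lem}

\begin{proof}
The morphism $\hat e$ is non-zero, and it is right $A$-linear by \eqref{sep}. So it is surjective, and $A^*$ and $A$ have the same length.
\end{proof}

We put $\eps:=u^*\hat e^{-1}\colon A\to\unu$. The pairing $\eps\mu=\ev_A(\hat e^{-1}\ot1)$ is non-degenerate, and $e$ is the corresponding copairing. In particular $(\eps\ot1)e=u=(1\ot\eps)e$.

\subsection{On the multiplicities $m_n(A)$}
Let $A$ be a simple \'etale algebra. For a left $A$-module $M$, let $[M:A]$ be the multiplicity of $A$ as a composition factor of $M$. Define an additive map
$$
\psi\colon\Gr(\cc)\to\mathbb Z,\qquad \psi([X])=[A\ot X:A].
$$
With $s:=[A]\in\Gr(\cc)$ we have $m_{j+1}(A)=\psi(s^j)$.

\begin{lem}\label{mult}
\begin{enumerate}
\item One has $\psi([X^*])=\psi([X])$ for every object $X$.
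\item If $D\subsetneq A$ is an \'etale subalgebra, then $m_n(D)<m_n(A)$ for all $n\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Duality is an anti-equivalence from left to right $A$-modules. By Lemma \ref{frob} it sends $A$ to $A$ and $A\ot X$ to $X^*\ot A$. Replacing a right action $\rho$ on $M$ by the left action $\rho c_{A,M}$ is an equivalence from right to left modules. It sends $A$ to $A$, and $X^*\ot A$ to a module isomorphic to $A\ot X^*$.

(2) The functor $A\ot_D-$ is exact because $D$ is separable. It sends $D$ to $A$, so $m_n(D)\leq[A\ot D^{\ot(n-1)}:A]$. The quotient of $A^{\ot n}$ by $A\ot D^{\ot(n-1)}$ contains a copy of $A\ot(A/D)$. This module contains $A$, since $\Hom(\unu,A\ot(A/D))\cong\Hom(A,A/D)\neq0$.
\end{proof}

\subsection{Dense subalgebras}
\begin{defn}
A subalgebra $B$ of an algebra $A$ is \emph{dense} if multiplication induces an isomorphism $A\ot_BA\to A$.
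\end{defn}

In other words, the inclusion is a ring epimorphism. For a right $A$-module $M$, the action $M\ot_BA\cong M\ot_A(A\ot_BA)\to M$ is then an isomorphism, and its inverse is induced by the unit. Therefore
\begin{equation}\label{ff}
\text{every $B$-linear morphism between right $A$-modules is $A$-linear.}
\end{equation}
In particular, two right $A$-module structures on an object coincide if they agree on $B$.

The following is a braided form of an argument from \cite[\S 2.4]{ES}.

\begin{lem}\label{ss}
Let $B$ be a dense subalgebra of a simple \'etale algebra $A$. If $B$ is simple and $\Hom(B,\unu)\neq0$, then $B=A$.
\end{lem}

\begin{proof}
A non-zero morphism $B\to\unu$ gives a non-zero right $B$-linear morphism $B\to B^*$. It is injective because $B$ is simple, hence an isomorphism by comparing lengths. The composition $A\cong A^*\to B^*\cong B\subseteq A$ is right $B$-linear and has image $B$. By \eqref{ff}, $B$ is an ideal of $A$. As it contains the unit, $B=A$.
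\end{proof}

\section{On the \'etale closure of a subalgebra}\label{closure}

The purpose of this section is to prove the following. For symmetric categories it is contained in \cite[\S 5.3]{HS2}, see also \cite[\S 2.4]{ES}. We follow the same plan of finding an idempotent in $A\ot A$. The algebra $A\ot A$ is no longer commutative, so the verification is different.

\begin{prop}\label{dense}
Every subalgebra $B$ of an \'etale algebra $A$ is a dense subalgebra of some \'etale subalgebra of $A$.
\end{prop}

Let $R:=A\ot A$, with the usual multiplication $(\mu\ot\mu)(1\ot c\ot1)$. This algebra is separable, with separability element $(1\ot c^{-1}\ot1)(e\ot e)$.

\begin{lem}\label{duo}
For every subobject $T\subseteq R$ one has $RT=TR$. The ideals of $R$ are exactly the sub-bimodules of the $A$-bimodule $A\ot A$.
\end{lem}

\begin{proof}
Put $A_1=A\ot\unu$ and $A_2=\unu\ot A$. Left multiplication by $A_1$ is $\mu\ot1$. Right multiplication by $A_1$ is $(\mu\ot1)(1\ot c)$, which equals $(\mu\ot1)c_{R,A}$ by commutativity. Hence $TA_1=A_1T$. Similarly, right multiplication by $A_2$ is $1\ot\mu$, and left multiplication by $A_2$ is $(1\ot\mu)(c\ot1)=(1\ot\mu)c_{A,R}$. Hence $A_2T=TA_2$. Both statements follow, since $R=A_1A_2$.
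\end{proof}

Let $\Omega:=A\ot_BA$. Let $j_1,j_2\colon A\to\Omega$ be induced by $1\ot u$ and $u\ot1$, and put $\omega:=j_1u=j_2u$. Thus $j_1$ and $j_2$ are the left and right actions of $A$ on $\omega$. Their equalizer $D$ is a subalgebra of $A$ containing $B$.

\begin{lem}\label{dominion}
The algebra $D$ is \'etale.
\end{lem}

\begin{proof}
Let $X$ be a right and $Y$ a left $A$-module. Since $A$ is commutative, $\lambda_Yc_{Y,A}$ is a right action on $Y$. So $M:=X\ot Y$ is a right $R$-module, with action $(\rho_X\ot\lambda_Y)(1\ot c_{Y,A\ot A})$. For $X=Y=A$ this is the regular module.

Let $\iota\colon B\to A$ be the inclusion, and let $V$ be the image of $\iota\ot u-u\ot\iota\colon B\to R$. Along this morphism the action of $R$ restricts to
$$
\delta_M=(\rho_X\ot1-1\ot\lambda_Y)(1\ot c_{Y,B})\colon M\ot B\to M,
$$
which depends only on the $B$-module structures of $X$ and $Y$. Taking $X=Y=A$, we see that the ideal $K:=RV=VR$ is the kernel of $R\to\Omega$. Write $R=K\oplus K'$ as in Lemma \ref{split}, and let $p\colon\unu\to K'$ be the component of the unit.

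We have $M=MK\oplus MK'$. The projection onto $MK'$ is the action of $p$, which by naturality of the braiding is
$$
P_{X,Y}=(\rho_X\ot\lambda_Y)(1\ot p\ot1).
$$
Now $MK=MRV=MV$ is the image of $\delta_M$. Also, $MK'$ is the largest subobject $T$ with $TK=0$. As $K=VR$, this condition says that $\delta_M(T\ot B)=0$. So both summands are determined by $\delta_M$. Consequently, if $g\colon X\to X'$ and $h\colon Y\to Y'$ are \emph{$B$-linear} morphisms between $A$-modules, then
\begin{equation}\label{nat}
(g\ot h)P_{X,Y}=P_{X',Y'}(g\ot h).
\end{equation}

The morphism $j_2$ is left $B$-linear and $j_1$ is right $B$-linear. Apply \eqref{nat} to $(g,h)=(1,j_2)$ and to $(g,h)=(j_1,1)$, and compose with $u\ot u$. This gives
$$
(1\ot j_2)p=P_{A,\Omega}(u\ot\omega)=(1\ot j_1)p,\qquad
(j_1\ot1)p=P_{\Omega,A}(\omega\ot u)=(j_2\ot1)p.
$$
Thus $p$ factors through $(A\ot D)\cap(D\ot A)=D\ot D$.

Since $\mu$ vanishes on $K$, we have $\mu p=u$. The projection $K'\to\Omega$ is an isomorphism of bimodules which sends $p$ to $\omega$. Under this isomorphism the morphisms $(\mu\ot1)(1\ot p)$ and $(1\ot\mu)(p\ot1)$ from $A$ to $K'$ become $j_1$ and $j_2$, so they agree on $D$. Hence $p$ is a separability element of $D$.
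\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Replace $A$ by an \'etale subalgebra of minimal length containing $B$. Then $D=A$ by Lemma \ref{dominion}, so $j_1=j_2$. It follows that the projection $A\ot A\to\Omega$ equals $j_1\mu$. Hence $j_1$ is inverse to the multiplication $\Omega\to A$.
\end{proof}

\section{On lattices over a dense subalgebra}\label{lattices}

In this section $A$ is a simple \'etale algebra and $B\subseteq A$ is a dense subalgebra. Bimodules are $A$-bimodules in $\cc$.

\subsection{Three operations on bimodules}
For a bimodule $Z$ and an object $X$, let $Z\tl X$ be the object $Z\ot X$ with left action $\lambda\ot1$ and right action $(\rho\ot1)(1\ot c_{X,A})$. This bimodule is functorial in $Z$ and $X$, and $(Z\tl X)\tl Y=Z\tl(X\ot Y)$. By commutativity of $A$, the right action is a bimodule morphism $\rho\colon Z\tl A\to Z$. We put
$$
Z':=\ker(\rho\colon Z\tl A\to Z).
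$$

A \emph{second action} on $Z$ is a right $A$-module structure $\tau$ on the object $Z$ such that $\tau\colon Z\tl A\to Z$ is a bimodule morphism. It defines a sub-bimodule
$$
Z^\tau:=\im(\rho-\tau)\subseteq Z.
$$
We use two examples.

(a) On any bimodule $Z$, the morphism $\sigma:=\lambda c_{A,Z}^{-1}$ is a second action. Indeed, it is associative and left $A$-linear because $\mu c^{-1}=\mu$. It is right $A$-linear because
$$
\sigma(\rho\ot1)(1\ot c)=\lambda(1\ot\rho)c_{A,Z\ot A}^{-1}(1\ot c)=\lambda(1\ot\rho)(c_{A,Z}^{-1}\ot1)=\rho(\sigma\ot1).
$$
Bimodule morphisms commute with $\sigma$, and left submodules are stable under $\sigma$. On the bimodule $A\ot A$ one has $\rho-\sigma=(1\ot\mu-\mu\ot1)(1\ot c^{-1})$. Hence
\begin{equation}\label{z1}
(A\ot A)^\sigma=\ker\mu.
\end{equation}

(b) On $Z\tl A$, the morphism $\tau:=1\ot\mu$ is a second action, by functoriality of $\tl$. Its difference with the right action of $Z\tl A$ is $(\rho\ot1-1\ot\mu)(1\ot c)$, whose image is the kernel of $\rho\colon Z\ot A\to Z$. Hence
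\begin{equation}\label{zprime}
(Z\tl A)^\tau=Z'.
\end{equation}

\subsection{The interpolation lemma}
\begin{defn}
A \emph{lattice} in a bimodule $Z$ is a subobject $N$, stable under the left action of $A$ and the right action of $B$, such that $NA=Z$.
\end{defn}

If $N$ is a lattice in $Z$, then $N\ot X$ is a lattice in $Z\tl X$.

\begin{lem}\label{interp}
Let $N$ be a lattice in $Z$, and let $\tau$ be a second action on $Z$ with $\tau(N\ot A)\subseteq N$. Then $Z=N+Z^\tau$, and $N\cap Z^\tau$ is a lattice in $Z^\tau$.
\end{lem}

\begin{proof}
Put $\kappa:=\rho-\tau$. Then $Z=\rho(N\ot A)\subseteq\tau(N\ot A)+\kappa(N\ot A)\subseteq N+Z^\tau$.

The subobject $N\cap Z^\tau$ is stable under the left action of $A$ and the right action of $B$, and it contains $\kappa(N\ot B)$. Since $\kappa$ is a bimodule morphism and $N\ot B$ is a lattice in $Z\tl B$, we have
$$
(N\cap Z^\tau)A\supseteq\kappa(N\ot B)A=\kappa(Z\ot B)=:Y.
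$$
It remains to show that $Z^\tau\subseteq Y$. The right linearity of $\tau$ and the commutativity of $A$ give
$$
\tau(\kappa\ot1)=\kappa(\tau\ot1)(1\ot c^{-1}).
$$
So the sub-bimodule $Y$ is also stable under $\tau$. Thus $\rho$ and $\tau$ induce two right $A$-module structures on $Z/Y$, and these agree on $B$. They coincide by \eqref{ff}, which means that $Z^\tau\subseteq Y$.
\end{proof}

Let $N$ be a lattice in $Z$. Applying Lemma \ref{interp} to $N\ot A\subseteq Z\tl A$ and using \eqref{zprime}, we find that $N':=Z'\cap(N\ot A)$ is a lattice in $Z'$. Since $NA=Z$, there are exact sequences of left $A$-modules
\begin{equation}\label{seqs}
0\to Z'\to Z\ot A\to Z\to0,\qquad 0\to N'\to N\ot A\to Z\to0.
\end{equation}

\subsection{The modules $N_j(W)$}
Let $W\subseteq A$ be a non-zero right $B$-submodule. Since $A$ is simple, $WA=A$, so $A\ot W$ is a lattice in $A\ot A$. Define
$$
Z_1:=\ker\mu,\qquad N_1(W):=Z_1\cap(A\ot W),\qquad Z_{j+1}:=Z_j',\qquad N_{j+1}(W):=N_j(W)'.
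$$
By Lemma \ref{interp} and \eqref{z1}, $N_1(W)$ is a lattice in $Z_1$. Hence $N_j(W)$ is a lattice in $Z_j$ for all $j\geq1$. We put
$$
\nu_j(W):=[N_j(W):A]\geq0,\qquad b_j:=\psi((s-1)^j),\qquad t_j:=\sum_{i<j}\binom ji b_i.
$$
Note that $b_0=1$ and
\begin{equation}\label{mb}
m_{j+1}(A)=\psi(s^j)=\sum_{i\leq j}\binom jib_i=b_j+t_j.
\end{equation}

\begin{prop}\label{key}
For all $j\geq1$ one has $\psi([W]s^{j-1})=t_j+\nu_j(W)$.
\end{prop}

\begin{proof}
The Grothendieck group of left $A$-modules is a right $\Gr(\cc)$-module. Let $a$ be the class of $A$ in it. We claim that
$$
[Z_j]=a(s-1)^j,\qquad [N_j(W)]=a\big([W]s^{j-1}-s^j+(s-1)^j\big).
$$
For $j=1$ this holds because $A\ot A\to A$ and $A\ot W\to A$ are surjective. The inductive step follows from \eqref{seqs}, which gives $[Z']=[Z](s-1)$ and $[N']=[N]s-[Z]$. Now take the multiplicity of $A$ and use \eqref{mb}.
\end{proof}

The next result is needed only for Theorem \ref{main3}.

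\begin{prop}\label{symm}
If $\nu_2(W)=\nu_3(W)=0$, then $c^2=1$ on $A\ot A$.
\end{prop}

\begin{proof}
Let $M$ be the bimodule $A\ot A$ with left action $\mu\ot1$ and right action $(\mu\ot1)(1\ot c^{-1})$. On $M$ one has $\rho=\sigma$. The morphism $c$ is a right linear isomorphism from the free right module $A\ot A$ to $A\tl A$, and $c^{-1}$ is one from the free right module to $M$. So $c^{-2}\colon A\tl A\to M$ is right linear, and
$$
h:=(\mu\ot1)(1\ot c^{-2})\colon(A\ot A)\tl A\to M
$$
is a bimodule morphism. Recall that $Z_2\subseteq Z_1\tl A\subseteq(A\ot A)\tl A$, and put $H:=h(Z_2)$. As $h$ vanishes on $Z_2^\sigma$, the bimodule $H$ is a quotient of $E:=Z_2/Z_2^\sigma$.

By Lemma \ref{interp}, $L:=N_2(W)\cap Z_2^\sigma$ is a lattice in $Z_2^\sigma$, and $N_2(W)/L\cong E$. By \eqref{seqs},
$$
[N_3(W)]=[N_2(W)]s-[Z_2]=[L']+[E](s-1)=[L']+[E\ot(A/\unu)].
$$
The hypothesis therefore gives $[H:A]=0=[H\ot(A/\unu):A]$, so that $[H\ot A:A]=0$. If $H$ were non-zero, then $1\ot\eps\mu\colon H\ot A\to A$ would be a non-zero left linear morphism, since $\eps\mu$ is non-degenerate. Hence $H=0$.

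Thus the restriction of $h$ to $Z_1\tl A$ factors through a bimodule morphism $Z_1\to M$, which vanishes on $Z_1^\sigma$. By separability, $A\ot A\cong Z_1\oplus A$ as bimodules. Since $A^\sigma=0$, Equation \eqref{z1} gives $Z_1^\sigma=Z_1$. So $h$ vanishes on $Z_1\ot A=\ker(\mu\ot1)$, and $h=h_0(\mu\ot1)$ for some morphism $h_0$. Composing with $1\ot u\ot1$ gives $h_0=1$. Composing with $u\ot1\ot1$ gives $h_0=c^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proofs}

\subsection{The two inequalities}\label{ineq}
Let $B$ be a non-\'etale subalgebra of $A$. This includes the situation of part (2), because \'etale subalgebras of $A$ are simple. By Proposition \ref{dense} and Lemma \ref{mult}(2), we may assume that $B$ is dense in $A$. Of course $B\neq A$. If $\cc$ is semisimple, then $\Hom(B,\unu)\neq0$, so $B$ is not simple by Lemma \ref{ss}. This proves the last assertion of (2).

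Write $m_n=m_n(A)$. Let $B^\perp$ be the kernel of $A\cong A^*\to B^*$. It is a non-zero right $B$-submodule of $A$, isomorphic to $(A/B)^*$ as an object. Since $A$ is self-dual and $\Gr(\cc)$ is commutative, Lemma \ref{mult}(1) gives $\psi([A/B]s^{j-1})=\psi([B^\perp]s^{j-1})$. Applying Proposition \ref{key} to $B$ and to $B^\perp$, we obtain
$$
m_{j+1}=\psi([B]s^{j-1})+\psi([B^\perp]s^{j-1})=2t_j+\nu_j(B)+\nu_j(B^\perp).
$$
By \eqref{mb} this says that
\begin{equation}\label{rec1}
b_j=\sum_{i<j}\binom jib_i+\nu_j(B)+\nu_j(B^\perp)\qquad(j\geq1).
\end{equation}
The ordered Bell numbers satisfy $f_0=1$ and $f_j=\sum_{i<j}\binom jif_i$ for $j\geq 1$. By induction $b_j\geq f_j$ for all $j$. Hence $m_{j+1}\geq\sum_{i\leq j}\binom jif_i=2f_j$ for $j\geq1$, which proves (1).

Now suppose that $B$ has an ideal $I$ with $0\neq I\neq B$. The unit object embeds in $B/I$. So Proposition \ref{key}, applied to $B$ and to $I$, gives
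$$
\nu_j(B)=\nu_j(I)+\psi([B/I]s^{j-1})\geq\nu_j(I)+m_j.
$$
Substituting in \eqref{rec1} and using \eqref{mb}, we get
\begin{equation}\label{rec2}
b_j\geq\sum_{i<j}\left(\binom ji+\binom{j-1}i\right)b_i+\nu_j(I)+\nu_j(B^\perp)\qquad(j\geq1).
\end{equation}
Put $F(x)=(2-e^x)^{-1}$, and define $g_j$ by $F^2=\sum_jg_jx^j/j!$. The identities $F'=e^xF^2$ and $2F^2=F'+F$ say that
$$
f_{j+1}=\sum_{i\leq j}\binom jig_i,\qquad 2g_j=f_{j+1}+f_j.
$$
Thus $g_0=1$ and $g_j=\sum_{i<j}\big(\binom ji+\binom{j-1}i\big)g_i$ for $j\geq1$. By induction $b_j\geq g_j$ for all $j$, and \eqref{mb} gives $m_{j+1}\geq f_{j+1}$. This proves (2). The optimality of both bounds is shown in Subsection \ref{examples}.\qed

\subsection{Proof of Theorem \ref{main2}}
Write $A=\prod_iA_i$ with each $A_i$ simple \'etale. Then
$$
m_n(A_i)\leq[A_i^{\ot n}:\unu]\leq[A^{\ot n}:\unu].
$$
By Theorem \ref{main1}, every subalgebra of each $A_i$ is \'etale, and hence simple. Let $B$ be a subalgebra of $A$, and let $B_i$ be its image in $A_i$. The kernels of the morphisms $B\to B_i$ are maximal ideals with zero intersection. By the Chinese remainder theorem, $B$ is isomorphic to the product of some of the $B_i$. So $B$ is \'etale.

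If $\cc$ has moderate growth, the hypothesis holds for large $n$, since $f_{n-1}\geq(n-1)!$. Finally, a finite tensor category has moderate growth. Indeed, if $d$ bounds the lengths of the objects $S\ot X$ with $S$ simple, then $X^{\ot n}$ has length at most $d^n$.\qed

\subsection{Proof of Theorem \ref{main3}}
We recall the facts about the Delannoy category that we use \cite{HS1,HSS1}. It is a semisimple symmetric tensor category, the additive Karoubi envelope of the category of Schwartz spaces $C(\RR^n)=C(\RR)^{\ot n}$. A morphism $C(\RR^a)\to C(\RR^b)$ is a kernel, that is, an $\operatorname{Aut}(\RR,<)$-invariant function on $\RR^{a+b}$. Kernels are composed by integration with respect to the measure for which a point has volume $1$ and an open interval has volume $-1$. Pointwise multiplication makes $C(\RR)$ a simple \'etale algebra.

\smallskip
(1) Let $B$ be a subalgebra of $A$ that is non-\'etale, or non-simple in the second case. Suppose that the corresponding bound is attained for some $n\geq4$. By Proposition \ref{dense}, Lemma \ref{mult}(2) and Theorem \ref{main1}, $B$ is dense in $A$.

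All coefficients in \eqref{mb} are positive. So for every $j\leq n-1$ we have $b_j=f_j$ in the first case, and $b_j=g_j$ in the second. By \eqref{rec1} and \eqref{rec2}, $\nu_j(B^\perp)=0$ for $1\leq j\leq n-1$, and in the second case also $\nu_j(I)=0$. Proposition \ref{symm} now gives $c^2=1$.

\smallskip
(2) Here the category of left $A$-modules is semisimple and $\Hom(\unu,A)=\kk$, so $[M:A]=\dim\Hom(\unu,M)$. By Theorem \ref{main1} and the proof of (1), there is a dense subalgebra $B\neq A$ with an ideal $0\neq I\neq B$, and
$$
c^2=1,\qquad m_2(A)=3,\qquad \nu_1(I)=\nu_2(I)=0.
$$
The tensor subcategory generated by $A$ is thus symmetric. So $P_n:=\Hom(\unu,A^{\ot n})$ is a commutative algebra, and we write its elements as functions of $n$ variables. The vanishing of $\nu_1(I)$ and $\nu_2(I)$ has the following meaning for $j=1,2$.
\begin{itemize}
\item[$(*)$] If $h(x_1,\dots,x_j,y)$ lies in $\Hom(\unu,A^{\ot j}\ot I)$ and vanishes under each substitution $y=x_i$, then $h=0$.
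\end{itemize}

Since $\dim\End(A)=3$, the objects $I$, $B/I\cong\unu$ and $A/B$ are simple and pairwise non-isomorphic. Hence $\eps$ vanishes on $I$, and the non-degenerate pairing $\eps\mu$ vanishes on $I\ot I$. So $I$ is not self-dual, and $A\cong I\oplus\unu\oplus I^*$.

As $\mu\colon A\ot I\to A$ is surjective, there is $\theta\in\Hom(\unu,A\ot I)=\Hom(\unu,I^*\ot I)$ with $\theta(x,x)=1$. Applying $(*)$ to $\theta^2-\theta$, and then to $\theta(x_2,x_1)\theta(x_1,y)(1-\theta(x_2,y))$, we find
\begin{equation}\label{order1}
\theta^2=\theta,\qquad\theta(x_2,x_1)\,\theta(x_1,y)\,(1-\theta(x_2,y))=0.
\end{equation}
Put $\bar\theta(x,y):=\theta(y,x)$. By \eqref{sep}, $e$ is an idempotent with $eP_2=\kk e$ and $e\theta=e\bar\theta=e$. The elements $1,\theta,\bar\theta$ lie in different summands of $A\ot A$, and none of them equals the non-degenerate copairing $e$. Therefore $\theta-e$ and $\bar\theta-e$ are distinct non-trivial idempotents of the two-dimensional algebra $(1-e)P_2$. They must be complementary, that is,
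\begin{equation}\label{order2}
\theta+\bar\theta=1+e,\qquad\theta\bar\theta=e.
\end{equation}
Write $\int dy$ for $\eps$ applied to the variable $y$. Since $\eps$ vanishes on $I$ and on $I^*$, Equation \eqref{order2} gives
\begin{equation}\label{order3}
\int\theta(x,y)\,dy=0,\qquad\int e(x,y)\,dy=1,\qquad\int1\,dy=-1.
\end{equation}

The functor can now be obtained from the universal property of the Delannoy category \cite{CHS}. We give the short direct argument. Let $Q_n$ be the algebra of invariant functions on $\RR^n$, that is, of functions on the set of weak orderings of $\{1,\dots,n\}$. It is generated by the idempotents $1_{x_j\leq x_i}$, subject to the relations expressing reflexivity, totality and transitivity. By \eqref{order1} and \eqref{order2}, the rule $1_{x_j\leq x_i}\mapsto\theta(x_i,x_j)$ defines algebra homomorphisms $Q_n\to P_n$. They commute with substitutions of variables and send $1_{x_i=x_j}$ to $e(x_i,x_j)$. They commute with integration by \eqref{order3}, because $Q_{n+1}$ is spanned over $Q_n$ by $1$, $1_{y=x_i}$ and $1_{y\leq x_i}$.

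Morphisms $A^{\ot a}\to A^{\ot b}$ correspond to kernels in $P_{a+b}$, and these are composed by multiplication and integration. So our homomorphisms define a braided tensor functor sending the algebra $C(\RR)$ to $A$. It is exact because the Delannoy category is semisimple, and therefore faithful. If $\dim P_n=f_n=\dim Q_n$ for all $n$, it is also full. Its essential image then consists of the direct summands of sums of tensor powers of $A$, and these form the tensor subcategory generated by $A$.\qed

\subsection{Examples from the Delannoy categories}\label{examples}
We now show that the bounds of Theorem \ref{main1} are attained. We take $\kk=\mathbb C$.

\subsubsection*{The line}
Let $A=C(\RR)$ in the Delannoy category. Then $m_n(A)$ is the number of orbits of $\operatorname{Aut}(\RR,<)$ on $\RR^n$, which is $f_n$. Let $I\neq0$ be the image of the endomorphism of $A$ with kernel $1_{y\leq x}$, where $y$ is the target variable. Since $1_{y\leq x}1_{y\leq x'}=1_{y\leq\min(x,x')}$, we have $II\subseteq I$. The integral vanishes on $I$ and not on the unit. So $\unu\oplus I$ is a subalgebra with a non-zero proper ideal, and it is not \'etale; compare \cite[Example 3.4]{ES}. Thus Theorem \ref{main1}(2) is sharp for every $n$, and so is the semisimple case of Theorem \ref{main2}.

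\subsubsection*{The circle}
The circular Delannoy category \cite{HSS2} is the non-semisimple symmetric tensor category attached in the same way to the group of orientation-preserving homeomorphisms of the circle $\Ss$, with the abelian envelope in place of the Karoubi envelope. Restriction to the stabilizer of a point is an exact tensor functor to the Delannoy category. It sends the simple \'etale algebra $A=C(\Ss)$ to $\unu\times C(\RR)$.

Restrict a left $A$-module and take its component over the factor $\unu$. This exact functor sends $A$ to $\unu$ and $A^{\ot n}$ to $(\unu\oplus C(\RR))^{\ot(n-1)}$. Hence, for $n\geq2$,
$$
m_n(A)\leq\sum_{i\leq n-1}\binom{n-1}if_i=2f_{n-1}.
$$

It remains to exhibit a non-\'etale subalgebra. Let $X$ be the set of pairs $(a,b)$ of distinct points of $\Ss$. Let $\varphi\colon C(X)\to A$ be the morphism whose kernel is the indicator function $1_{(a,b]}(y)$ of the half-open arc, and put $B:=\im\varphi$. The intersection of two such arcs is a disjoint union of at most two such arcs, in an equivariant way. So $\mu(\varphi\ot\varphi)$ factors through $\varphi$. Also $1_{(a,b]}+1_{(b,a]}=1$, so $B$ contains the unit. Thus $B$ is a subalgebra. We have $B\neq\unu$ because the kernel of $\varphi$ depends on $y$, and $B\neq A$ because half-open arcs have volume $0$.

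A separability element $p$ of $B$ would be an idempotent invariant function on $\Ss^2$ equal to $1$ on the diagonal. There are only two such functions. If $p=1$, then \eqref{sep} forces $B=\unu$. If $p$ is the indicator function of the diagonal, then it is a non-degenerate copairing on $A$, which forces $B=A$. So $B$ is not \'etale, and Theorem \ref{main1}(1) is sharp for every $n$.

\begin{rem}
We leave two questions open. First, the bound of Theorem \ref{main1}(1) is optimal for $m_n(A)$, but we do not know whether the larger number $[A^{\ot n}:\unu]$ is at least $f_n$ whenever $A$ has a non-\'etale subalgebra. This would remove the semisimplicity assumption from Theorem \ref{main2}. By the example of the line, it would improve the general bound there by a factor of order $n$ and no further. Second, beyond Theorem \ref{main3}(1), we have not classified the algebras that attain the bounds in non-semisimple categories.
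\end{rem}

\end{document}
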